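\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pmax}{p_{\max}}

\title{A Short Proof of the Tight Bounds for Scheduling\\
with Setup Time and Unknown Execution Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider makespan minimization on $m$ identical machines when $n$ jobs are
processed in batches, setup times are known, and execution times are hidden.
Kawase, Makino, Phan, and Sumita determined the order of the optimal competitive
ratio, in terms of $m$ and in terms of $n$, in four settings: with or without
preemption, and with one or several machines per batch. We give a short,
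self-contained proof of all eight bounds. Each of our arguments covers one
machine and several machines per batch at once. The upper bounds use one
operation on batches, applied either once or repeatedly. The lower bounds use a
count of setups and a pigeonhole adversary. The proof also determines the ratio,
up to an absolute constant, for every pair $(n,m)$.
\end{abstract}

\section{Introduction}
A machine often has to be prepared before it can work, for instance by loading
software or mounting a tool. Grouping jobs into large batches saves preparation.
When the lengths of the jobs are unknown, however, a large batch may contain
most of the work and keep one machine busy long after the others have stopped.

Kawase, Makino, Phan, and Sumita~\cite{KMPS} formalized this tradeoff as the
\emph{unknown execution time scheduling (UETS)} problem. In \emph{sUETS} each
batch runs on a single machine. In \emph{mUETS} several machines may share a
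batch, and each of them pays its setup time. Both problems have a preemptive and
a non-preemptive version. An online algorithm is \emph{$\rho$-competitive} if its
makespan never exceeds $\rho$ times that of the best schedule computed with
knowledge of the execution times. As in~\cite{KMPS}, algorithms are deterministic
and their computation time is not counted.

The main result of~\cite{KMPS} is a table of eight tight bounds, assembled from
nine theorems and two corollaries. The purpose of this paper is to prove that
result more simply.

\subsection{Our results}
For $x\ge1$, let $\lambda(x)\ge1$ be the solution of $\lambda^\lambda=x$. Thus
$\lambda(x)=\Theta(\log x/\log\log x)$ as $x\to\infty$.

\begin{theorem}\label{thm:main}
Let $n\ge m\ge2$. Put $f(x)=\sqrt{x}$ in the non-preemptive setting and
$f(x)=\lambda(x)$ in the preemptive setting, and let
\[
R=\begin{cases}
\min\{m,\ f(n/m)\}&\text{for sUETS},\\
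\min\{f(m),\ f(n/m)\}&\text{for mUETS}.
\end{cases}
\]
The optimal competitive ratio for $m$ machines and at most $n$ jobs lies between
$R/10$ and $26R$. The lower bound holds already for constant setup times in sUETS
and for unweighted type-specific setup times in mUETS.
\end{theorem}

Maximizing over one parameter gives the bounds of~\cite{KMPS}, shown in
Table~\ref{tab:results} (Corollary~\ref{cor:table}). The restricted classes of
setup times in the lower bounds are the same as theirs.

\begin{table}[t]
\centering
\caption{The optimal competitive ratios of~\cite{KMPS}, in terms of $m$ and of $n$.}
\label{tab:results}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cc|c}
\toprule
& single & multiple & proved here by\\
\midrule
non-preemptive
& $\Theta(m)$, \ $\Theta(n^{1/3})$
& $\Theta(\sqrt m)$, \ $\Theta(n^{1/4})$
& Thms.~\ref{thm:np-upper} and~\ref{thm:np-lower}\\
preemptive
& $\Theta(m)$, \ $\Theta\big(\frac{\log n}{\log\log n}\big)$
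& $\Theta\big(\frac{\log m}{\log\log m}\big)$, \ $\Theta\big(\frac{\log n}{\log\log n}\big)$
& Thms.~\ref{thm:p-upper} and~\ref{thm:p-lower}\\
\bottomrule
\end{tabular}
\end{table}

Three observations account for the simplification.

First, cutting a batch into $q$ pieces and giving it $q$ times as many machines
obey the same estimate (Lemma~\ref{lem:spread}). Hence mUETS needs no analysis of
its own. This removes the comparison with a coarser partition
in~\cite[Theorem~8]{KMPS}. It also removes the charging of each phase to the
batches completed in the next one in~\cite[Theorem~9]{KMPS}, together with the
exact batch counts and tie-breaking on which that charging relies.

Second, the non-preemptive lower bounds depend on one question: does some batch
contain $q$ jobs \emph{of a single type} for each of its machines? Either answer
gives makespan at least $q$. This covers~\cite[Theorem~6]{KMPS} and replaces the
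three cases of~\cite[Theorem~10]{KMPS}.

Third, a preemptive adversary needs to remember only one shrinking set of jobs,
chosen so that few machines are ready to start them. This replaces the two
constructions of~\cite[Theorems~7 and~11]{KMPS}, and it needs no control over the
order of the jobs inside a batch.

\subsection{Related work}
Without setup times, Graham's list scheduling~\cite{Graham} is
$(2-1/m)$-competitive and does not use the execution times. Kruskal and
Weiss~\cite{KW} studied the use of fixed-size chunks to reduce scheduling overhead
in a stochastic model; see Bast~\cite{Bast} for later work. Ratios of order
$\log x/\log\log x$ were obtained by Robert and Schabanel~\cite{RS} for jobs with
unknown speed-up functions, and by Goko et al.~\cite{Goko} for machines with a
metric state space.

The closest work is~\cite{KMPS}, which contains the only earlier proof of
Table~\ref{tab:results} that we know of. We use none of its lemmas, but we keep
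several of its ideas. In splitting mode, our Algorithm~\ref{alg:np} is a variant
of its Algorithm~1, and we analyze it by Graham's argument. Our
Algorithm~\ref{alg:p} merges its Algorithms~2 and~4, the second of which builds
on~\cite{Goko}. Bounding the length of a phase by the work done in it
follows~\cite[Theorem~5]{KMPS}, and a similar count appears in~\cite{RS}. The hard
instances with execution times $0$ and $1$, and the choice between large and
small batches, also come from~\cite{KMPS}. Adversaries that retain a fraction of
the jobs in each time unit appear in both~\cite{RS} and~\cite{KMPS}.

\section{Preliminaries}
Let $n\ge m\ge2$. There are $m$ identical machines and a set $J$ of at most $n$
jobs, all available at time $0$. Job $j$ has an execution time $p_j\ge0$. Write
$p(X)=\sum_{j\in X}p_j$ and $\pmax=\max_j p_j$. The setup time
$c\colon2^J\to\mathbb R_+$ is monotone and subadditive, with $c(\emptyset)=0$. The
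algorithm knows $J$ and $c$, and it learns $p_j$ only when $j$ completes. In
particular, nothing in a run depends on $p_j$ before $j$ is started.

At any time, the algorithm may assign a batch $X$ of unfinished, currently
unassigned jobs to $s$ free machines. We call the pair $(X,s)$ a \emph{task}. In
sUETS, $s=1$. Each of the $s$ machines spends time $c(X)$ on setup, and the jobs
of $X$ are handed to these machines as they become available. If preemption is
allowed, the algorithm may cancel a task. The task then starts no further jobs,
its unfinished jobs need a new setup, and its machines are free within time
$c(X)+\pmax$. If a task completes or is preempted at time $\tau$ after its start,
and $X'$ is the set of jobs it has completed, then
\begin{equation}\label{eq:model}
\tau\le c(X)+p(X')/s+\pmax .
\end{equation}
These rules, including~\eqref{eq:model}, are the assumptions of the model
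in~\cite[Section~2]{KMPS}.

An offline schedule loses nothing by giving each machine all of its jobs as one
batch, because $c$ is monotone and subadditive. The optimal makespan $\OPT$ is
therefore the minimum of $\max_i(c(X_i)+p(X_i))$ over the partitions
$(X_1,\dots,X_m)$ of $J$, with empty parts allowed. If $\OPT=0$, all times vanish.
So \emph{for the upper bounds we scale time to make $\OPT=1$}. The algorithms do
not use this scale.

\begin{lemma}\label{lem:blocks}
If $\OPT=1$, then $\pmax\le1$ and $c(J)+p(J)\le m$. Moreover, knowing only $c$, one
can partition $J$ into $m$ \emph{blocks}, each with setup time at most $2$ and at
most $2\lceil n/m\rceil$ jobs.
\end{lemma}
\begin{proof}
Each part $X$ of an optimal partition has $c(X)+p(X)\le1$. This gives the first
inequality, and summing over the parts gives the second. Now take a partition
$(Y_1,\dots,Y_m)$ that minimizes $\max_i c(Y_i)$, so that $c(Y_i)\le1$. From each
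$Y_i$, remove as many pieces of exactly $\lceil n/m\rceil$ jobs as possible. There
are at most $m$ pieces in all. Add them back, at most one to each of the $m$
remainders.
\end{proof}

In particular, running $J$ on one machine is $m$-competitive in every setting.

\subsection{Spreading a task}
Fix an integer $q\ge2$. We \emph{spread} a task in one of two modes, each with its
own parameter $w$.
\begin{itemize}
\item \textbf{Splitting}, with $w=2\lceil n/m\rceil$: replace $(X,1)$ by $q$
single-machine tasks that divide the jobs of $X$ as evenly as possible.
\item \textbf{Sharing}, with $w=m$ (mUETS only): replace $(X,s)$ by $(X,qs)$.
\end{itemize}
An algorithm uses the same mode throughout and discards empty tasks. In both
modes, spreading multiplies the number of machines required by at most $q$.

The tasks $(B,1)$, where $B$ is a block, have \emph{level} $0$. Deleting the
completed jobs from a task of level $k$ and spreading it gives tasks of level
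$k+1$.

\begin{lemma}\label{lem:spread}
Let $\OPT=1$. If a task $(X,s)$ of level $k$ completes or is preempted after time
$\tau$, having completed the jobs $X'$, then
\[
\tau\ \le\ 3+p(X')/s\ \le\ 3+\lceil w/q^k\rceil .
\]
\end{lemma}
\begin{proof}
Since $X$ lies in a block, the first inequality follows from~\eqref{eq:model} and
Lemma~\ref{lem:blocks}. For the second, splitting gives
$p(X)\le|X|\le\lceil w/q^k\rceil$, and sharing gives $p(X)\le m=w$ and $s=q^k$.
\end{proof}

\subsection{Setup times for the lower bounds}\label{sec:types}
With \emph{unweighted type-specific} setup times, each job has a type, and $c(X)$
is the number of types occurring in $X$. \emph{Constant} setup times are the case
of one type. The setup of a batch consists of one \emph{step} of unit length for
each of its types. A machine may start a job only after it has finished, within
its current batch, the step for that job's type. The steps may all come first, or
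they may alternate with the jobs as in~\cite[Theorem~11]{KMPS}; our proofs cover
both conventions.

In our instances, every job is \emph{light} ($p_j=0$) or \emph{heavy} ($p_j=1$).

\begin{lemma}\label{lem:opt}
An instance with at most $m$ types and at most $2m$ heavy jobs has $\OPT\le5$.
\end{lemma}
\begin{proof}
Give each machine the light jobs of at most one type, and at most two heavy jobs.
Its setup time is at most $3$ and its execution time is at most $2$.
\end{proof}

\section{Non-preemptive Batch Allocation}
This section treats sUETS and mUETS together when tasks cannot be interrupted.

\subsection{Algorithm}
We spread every block once and apply list scheduling. All resulting tasks require
the same number $s$ of machines: $s=1$ for splitting, and
$s=\lceil\sqrt m\rceil\le m$ for sharing.

\begin{algorithm}[ht]
Let $q=\lceil\sqrt w\rceil$, and spread each task of level $0$\;
Start the resulting tasks in any order, each as soon as enough machines are free\;
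\caption{Spreading once}\label{alg:np}
\end{algorithm}

\begin{theorem}\label{thm:np-upper}
In either mode, Algorithm~\ref{alg:np} is $(7\lceil\sqrt w\rceil+5)$-competitive.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:spread}, a task $(X,s)$ occupies at most $3s+p(X)$ units of
machine time. The sum over all tasks is at most $3qm+m$. While some task is
waiting, $s\lfloor m/s\rfloor\ge m/2$ machines are occupied, so every task starts by
time $6q+2$. It then lasts at most $3+\lceil w/q\rceil\le3+q$.
\end{proof}

\subsection{Lower bound}
A task with many jobs of one type per machine can be made slow. An algorithm that
avoids such tasks spends too long on setup.

\begin{theorem}\label{thm:np-lower}
Let $q$ be a positive integer with $q\le m$ for sUETS, and $q^2\le m$ for mUETS.
Every non-preemptive algorithm has ratio at least $q/5$ on some instance with
$mq^2$ jobs.
\end{theorem}
\begin{proof}
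Use a single type for sUETS, and $m$ types of $q^2$ jobs each for mUETS. By
Lemma~\ref{lem:opt}, it suffices to force makespan at least $q$ with at most $m$
heavy jobs. Run the algorithm with all jobs light.

Suppose that some task $(X,s)$ contains at least $qs$ jobs of one type. Then
$qs\le m$, because $s=1$ in sUETS and a type has at most $m$ jobs in mUETS. Make $qs$
of these jobs heavy. The run is unchanged until this task starts, and the task
now lasts at least $p(X)/s=q$.

Otherwise, every task satisfies $|X|\le q\cdot s\,c(X)$. Summing over the tasks gives
$mq^2\le q\sum s\,c(X)$. So the $m$ machines spend at least $mq$ time on setup in
total, and the makespan is at least $q$.
\end{proof}

\section{Preemptive Batch Allocation}
We now allow interruptions, and again treat sUETS and mUETS together.

\subsection{Algorithm}
We spread the unfinished tasks whenever they occupy at most $m/q$ machines. The new
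tasks then require at most $m$ machines, so they can all start together.

\begin{algorithm}[ht]
Let $q=\lceil\lambda(w)\rceil$, and start all tasks of level $0$\;
\For{$k\leftarrow1,\dots,q$}{
  Wait until the unfinished tasks occupy at most $m/q$ machines\;\label{line:wait}
  Preempt them, and wait until all machines are free\;\label{line:preempt}
  Delete their completed jobs, spread them, and start the resulting tasks\;
}
Let the remaining tasks finish\;
\caption{Spreading repeatedly}\label{alg:p}
\end{algorithm}

\begin{theorem}\label{thm:p-upper}
In either mode, Algorithm~\ref{alg:p} is $(7\lceil\lambda(w)\rceil+4)$-competitive.
\end{theorem}
\begin{proof}
Let $\tau_k$ be the length of the $k$th wait in line~\ref{line:wait}, and let $P_k$
be the total execution time of the jobs completed during it. Suppose that
$\tau_k>3$. The tasks that run throughout the wait occupy more than $m/q$ machines.
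By Lemma~\ref{lem:spread}, each such task $(X,s)$ completes jobs of total execution
time at least $s(\tau_k-3)$. Hence
\[
\tau_k\le3+qP_k/m,
\]
which also holds when $\tau_k\le3$. Line~\ref{line:preempt} takes time at most $3$,
and $\sum_kP_k\le p(J)\le m$. The loop therefore takes time at most $6q+q$. The
remaining tasks have level $q$, and $q^q\ge w$, so they finish within time $4$.
\end{proof}

\subsection{Lower bound}
A setup step takes one unit of time, so the adversary knows one unit ahead which
machines can start which jobs. It uses this to release heavy jobs at a rate of only
$\lceil m/q\rceil$ per unit of time.

\begin{theorem}\label{thm:p-lower}
Let $q$ be a positive integer with $q\le m$ for sUETS, and $q^{2q}\le m$ for mUETS.
Every preemptive algorithm has ratio at least $(q+1)/5$ on some instance with
$2mq^{2q}$ jobs.
\end{theorem}
\begin{proof}
Use a single type for sUETS, and $q^{2q}$ types of $2m$ jobs each for mUETS. Call a
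machine \emph{ready} for job $j$ at time $t$ if, just before $t$, it is processing a
batch that contains $j$ and has begun that batch's step for the type of $j$. Only
such a machine can start $j$ during $[t,t+1)$. Also, a machine starts at most one
heavy job during $[t,t+1)$: before it starts another job, it must finish the heavy
one or perform a new setup step. No job starts before time $1$.

Put $L_0=J$. At each time $t=1,\dots,q$, we choose $L_t\subseteq L_{t-1}$ such that
$|L_t|\ge|L_{t-1}|/q^2$ and at most $\lceil m/q\rceil$ machines are ready for any job
of $L_t$, counted over all these jobs together.
\begin{itemize}
\item In sUETS, at most one machine is ready for each job. Divide the machines into
$q$ groups of size at most $\lceil m/q\rceil$. Give each job of $L_{t-1}$ to the group
of its ready machine, or to any group if it has none. Let $L_t$ be the largest of
the $q$ resulting sets.
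\item In mUETS, each machine is ready for jobs of at most $t\le q$ types. By
induction, $L_{t-1}$ consists of $q^{2(q-t+1)}$ whole types. Divide it into $q^2$
equal sets of whole types. Each machine is ready for jobs in at most $q$ of these
sets, so some set has at most $mq/q^2$ ready machines. Let $L_t$ be this set.
\end{itemize}

A job first started during $[t,t+1)$, where $1\le t\le q$, is declared heavy if it
belongs to $L_t$. All other jobs are light. Every execution time is thus fixed by
the time the job starts, so the algorithm has the same run on the resulting
instance.

There are at most $q\lceil m/q\rceil<m+q\le2m$ heavy jobs, so $\OPT\le5$ by
Lemma~\ref{lem:opt}. Since $|L_q|\ge2m$, some job of $L_q$ is light. This job belongs
to every $L_t$, so it is not started before time $q+1$.
\end{proof}

\section{Tight Competitive Ratios}
It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
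Both choices of $f$ are increasing, are at least $1$, and satisfy $f(4x)\le2f(x)$.
For $\lambda$, the last property holds because $(2y)^{2y}\ge4y^y$ when $y\ge1$.
Theorems~\ref{thm:np-upper} and~\ref{thm:p-upper} give a ratio of at most
$7f(w)+12$. For splitting, $w\le4n/m$, so this is at most $26f(n/m)$. For sharing,
it is at most $19f(m)$. Running $J$ on one machine gives ratio $m$. The best of the
permitted choices has ratio at most $26R$.

For the non-preemptive lower bound, apply Theorem~\ref{thm:np-lower} with
$q=\lfloor R\rfloor\ge R/2$. Its hypothesis holds, and $mq^2\le n$. For the preemptive
lower bound we may assume $R\ge2$, as every ratio is at least $1$. Take
$q=\lfloor R/2\rfloor$, and note that $2q\le\lambda(x)$ implies
$2q^{2q}\le(2q)^{2q}\le x$. Hence the hypothesis of Theorem~\ref{thm:p-lower} holds,
and $2mq^{2q}\le n$. In both cases the ratio is at least $R/10$, and the instances
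have the stated setup times.
\end{proof}

\begin{corollary}[Kawase, Makino, Phan, and Sumita~\cite{KMPS}]\label{cor:table}
The optimal competitive ratios in terms of $m$ alone and of $n$ alone are those in
Table~\ref{tab:results}.
\end{corollary}
\begin{proof}
For fixed $m$, the maximum of $R$ over $n$ is $m$ for sUETS and $f(m)$ for mUETS.
Now fix $n$. For mUETS, $R\le f(\sqrt n)$, and $m=\lceil\sqrt n\rceil$ attains this
up to a constant factor. This gives $\Theta(n^{1/4})$ and
$\Theta(\log n/\log\log n)$. For preemptive sUETS, $R$ lies between its value for
mUETS and $\lambda(n)$, so its maximum is also $\Theta(\log n/\log\log n)$. For
non-preemptive sUETS, $R\le n^{1/3}$, and $m=\lceil n^{1/3}\rceil$ attains this up to
a constant factor.
\end{proof}

\section{Conclusion and Discussion}
The eight bounds come from two independent choices. Preemption decides whether a
task is spread once or $q$ times, which leads to $q^2\approx w$ or $q^q\approx w$.
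Sharing decides whether $w=m$ is available in addition to $w\approx n/m$.

The bounds extend to unknown release times by the method of Shmoys, Wein, and
Williamson~\cite{SWW}, as observed in~\cite[Theorem~1]{KMPS}. Whenever no run is in
progress and jobs are waiting, run a $\rho$-competitive algorithm on all of them.
The last release time is at most $\OPT$. At most two runs end after it, and each
takes at most $\rho\cdot\OPT$, so the ratio is at most $2\rho+1$.

Beyond its main result, \cite{KMPS} remarks on approximately computed partitions
and on a variant in which preemption destroys completed work. We have not treated
these variants.

\end{document}
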